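\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assum}{Assumption}
\newcommand\C{\mathbf{C}}
\newcommand\R{\mathbf{R}}
\newcommand\E{\mathcal{E}}
\newcommand\V{\mathcal{V}}
\newcommand\I{\mathcal{I}}
\newcommand\dd{\,{\rm d}}
\newcommand\e{\varepsilon}
\newcommand\re{\operatorname{Re}}
\newcommand\Dom{\operatorname{Dom}}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{\textrm{(\theenumi)}}
\numberwithin{equation}{section}

\begin{document}

\title[Riesz transform and $L^p$ contractivity]
{Riesz transform, $L^p$ contractivity and a free boundary method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a non-negative self-adjoint operator whose semigroup is
contractive on $L^p$ for one exponent $p\in(1,2)$, and let $A$ be a local
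operator. We prove that if $0<\alpha<1/p$ and the Riesz transform
$AL^{-\alpha}$ is bounded on $L^2$, then it is of weak type $(p,p)$.
No doubling condition, kernel bound, finite propagation speed, positivity
or $L^1$ estimate is assumed, and the constant depends only on $p$ and
$\alpha$. Neither the exponent $p$ nor the threshold $1/p$ can be improved.

We apply this to Hodge Laplacians and magnetic Schr\"odinger operators with
subcritical negative part on arbitrary complete manifolds, and to elliptic
systems on arbitrary open sets.
\end{abstract}

\maketitle

\section{Introduction}

The Riesz transform $\nabla\Delta^{-1/2}$ of a complete Riemannian manifold
is always bounded on $L^2$. Coulhon and Duong \cite{CD} proved that it is of
weak type $(1,1)$ if the volume is doubling and the heat kernel has a
Gaussian upper bound. Sikora \cite{Si} found an abstract form of their
theorem. He considered a self-adjoint operator $L\ge0$ on a vector bundle
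over a doubling space, with finite propagation speed and on-diagonal heat
kernel bounds. He showed that if $A$ is local and $AL^{-\alpha}$ is bounded
on $L^2$, then $AL^{-\alpha}$ is of weak type $(1,1)$.

These hypotheses have been relaxed in two directions. The first concerns
semigroups which behave well on $L^r$ only for $p\le r\le p'$. This is typical
of Schr\"odinger operators with negative potentials, of Hodge Laplacians and
of elliptic systems. Here Blunck and Kunstmann \cite{BK} proved weak type
$(p,p)$ estimates; see also \cite{AO,Au,CMO,Ma}. Their method needs the doubling
condition and $L^p$--$L^2$ off-diagonal bounds.

The second direction is recent. Ouyang, Spector and Stockdale \cite{OSS}
replaced the Calder\'on--Zygmund decomposition on $\R^n$ by an obstacle
problem. With this idea Chen, Jiang, Li and Li \cite{CJLL} proved that
$\nabla\Delta^{-1/2}$ is of weak type $(1,1)$ on every complete manifold.
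Ouhabaz \cite{Ou} obtained a criterion for local operators and
$L^1$-contractive semigroups which need not be positive or self-adjoint.
Ba\~nuelos, Hormozi and Volberg \cite{BHV} gave further extensions, based on
the work of Br\'ezis and Strauss \cite{BS}. These results need no geometry,
but they do need contractivity on $L^1$. So they do not apply to the operators
of the previous paragraph, for which weak type $(1,1)$ can be false.

Our aim is to dispense with the geometry and the $L^1$ theory at the same
time. In Theorem~\ref{main} we assume only that $\exp(-tL)$ is contractive on
$L^p$ for a single $p\in(1,2)$. We show that $L^2$ boundedness of
$AL^{-\alpha}$ then implies weak type $(p,p)$, provided that $\alpha<1/p$. The
most important value $\alpha=1/2$ is therefore always allowed. For
$\alpha>1/p$ the statement is false, and it is also false if the semigroup is
merely uniformly bounded (Proposition~\ref{sharp}).

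For example, let $L=\Delta-V$ on any Riemannian manifold, where $V\ge0$ and
$\int V|u|^2\le(1-\vartheta^2)\int|\nabla u|^2$ for some $0<\vartheta<1$. Then
$\nabla L^{-1/2}$ is of weak type $(p,p)$ for $p=2/(1+\vartheta)$, with a
constant depending only on $\vartheta$. On hyperbolic space neither strong
type $(p,p)$ nor weak type for a smaller exponent need hold
(see \S\ref{schr}).

The plan of splitting $f$ into an $L^2$ function and $L^\alpha u$, where $u$
vanishes off a small set, comes from \cite{OSS,CJLL,Ou}. In those papers $u$
solves an obstacle problem, which corresponds to the penalty $\int|u|$. The
measure of $\{u\ne0\}$ is estimated by testing the equation against $u/|u|$.
Contractivity on $L^p$ provides only the test function $|u|^{p-2}u$, and the
penalty which then measures $\{u\ne0\}$ is $\int|u|^{2-p}$. This leads to the
non-convex functional of Alt and Phillips \cite{AP}. We minimize it
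approximately at each scale and show that the error has the required
smoothness. We then add up the scales by means of a maximal inequality whose
proof does not use positivity.

\section{Assumptions and notation}

Let $(X,\mu)$ be a $\sigma$-finite measure space, and let $TX$ and $T'X$ be
measurable Hermitian bundles of finite rank over $X$. After choosing a
measurable orthonormal frame we regard sections of $TX$ as functions with
values in $\C^l$. We write $(\cdot,\cdot)$ and $|\cdot|$ for the scalar
product and norm in the fibres, $\langle f,g\rangle=\int(f,g)\dd\mu$, and
$\|\cdot\|_r$ for the $L^r$ norm. Constants denoted by $C$ never depend on
$X$, $l$ or $L$.

\begin{assum}\label{a1}
The operator $L$ is self-adjoint and non-negative on $L^2(TX)$, $1<p<2$, and
$$
\|\exp(-tL)f\|_p\le\|f\|_p\qquad\forall t>0,\ f\in L^p\cap L^2 .
$$
\end{assum}

\begin{assum}\label{a2}
The operator $A\colon\Dom(L^\alpha)\to L^2(T'X)$ is linear, and for all
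$u\in\Dom(L^\alpha)$
$$
Au=0\ \text{ a.e. on }\{u=0\},\qquad\|Au\|_2\le N\|L^\alpha u\|_2 .
$$
\end{assum}

By $AL^{-\alpha}$ we mean the bounded operator which maps $L^\alpha u$ to $Au$
and vanishes on $\ker L$. The orthogonal projection onto $\ker L$ is denoted
by $P_0$. In the rest of this section Assumption~\ref{a1} is in force.

Put $\V=\Dom(L^{1/2})$ and $\E(u)=\|L^{1/2}u\|_2^2$, with $\E(u)=\infty$ for
$u\notin\V$. Let $\|u\|_\V^2=\|u\|_2^2+\E(u)$, $R_t=(I+tL)^{-1}$ and
$Q_t(u)=\langle(I-R_t)u,u\rangle$. By the spectral theorem
\begin{equation}\label{Q}
Q_t(u)=\|u-R_tu\|_2^2+t\E(R_tu),\qquad
t^{-1}Q_t(u)\uparrow\E(u)\quad\text{as }t\downarrow0 .
\end{equation}
Let $q=p/(p-1)$. By a \emph{contraction} we mean a bounded real function of
$L$ which is contractive on $L^p$. By duality and interpolation it is
contractive on $L^r$ for $p\le r\le q$. The resolvents $R_t$ are contractions,
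and so are products and averages of contractions. If $T$ is a contraction,
then H\"older's inequality gives
\begin{equation}\label{accr}
\re\langle(I-T)u,|u|^{r-2}u\rangle\ge0\qquad\forall u\in L^r,\ p\le r\le q .
\end{equation}

A \emph{truncation} is a map $\Theta(v)=\theta(|v|)v/|v|$ of $\C^l$, with
$\Theta(0)=0$, where $\theta\in C^\infty(0,\infty)$ is real,
$\theta(\rho)=c_0\rho^\gamma$ with $\gamma>1$ for small $\rho$, and
$\theta(\rho)=c_1+c_2\rho$ for large $\rho$. The constants $c_i$ may vanish.
A truncation is Lipschitz with constant $\sup|\theta'|$. Although $\E$ need
not be a Dirichlet form, truncations operate on it.

\begin{lemma}\label{chain}
For every truncation $\Theta$ there is $C=C(p,\theta)$ such that
$$
Q_t(\Theta(u))\le CQ_t(u),\qquad\E(\Theta(u))\le C\E(u)
\qquad\forall u\in L^2,\ t>0 .
$$
\end{lemma}

\begin{proof}
Choose an integer $n\ge2$ with $r=2-1/n\ge p$, and put
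$u_\tau=(|u|^{1/n}-\tau)_+^n\,u/|u|$. For $\tau>0$ this function vanishes off
a set of finite measure. The curve $\tau\mapsto u_\tau\in L^2$ is continuous
on $[0,\infty)$ and $C^1$ on $(0,\infty)$, with derivative
$-n|u_\tau|^{r-2}u_\tau$. By (\ref{accr}), $Q_t(u_\tau)$ is non-increasing in
$\tau$.\footnote{The principle that two convex functionals decrease along
each other's gradient flows as soon as one of them does is classical; see
\cite[Chapter IV]{Br}.}

Let $h(\tau)=\theta(\tau^n)$. Then $h^{(k)}(0+)=0$ for $k\le n$, while
$h^{(n+1)}$ is integrable near $0$ and vanishes near $\infty$. By Taylor's
formula
$$
\Theta(u)=\frac1{n!}\int_0^\infty u_\tau\,h^{(n+1)}(\tau)\dd\tau .
$$
Hence $Q_t(\Theta(u))^{1/2}\le\|h^{(n+1)}\|_{L^1}Q_t(u)^{1/2}/n!$. The
estimate for $\E$ follows from (\ref{Q}).
\end{proof}

For $y,z\in\C^l$ put $Jy=|y|^{p-2}y$, so that $J^{-1}z=|z|^{q-2}z$, and let
$$
B(y,z)=\frac{|y|^p}p+\frac{|z|^q}q-\re(y,z)\ge0
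$$
be the defect in Young's inequality. The eigenvalues of the Hessian of
$|v|^r/r$ are $|v|^{r-2}$ and $(r-1)|v|^{r-2}$. Taylor's formula therefore
gives the standard estimates
\begin{equation}\label{breg}
\begin{aligned}
B(y',Jy)&\asymp|y'-y|^2(|y|+|y'|)^{p-2},\\
B(J^{-1}z,z')&\asymp|z'-z|^2(|z|+|z'|)^{q-2},
\end{aligned}
\end{equation}
with constants depending only on $p$. For a contraction $T$ and $y\in L^p$,
$z\in L^q$ we define
\begin{align*}
\Gamma_T(y,z)&=\frac{\|y\|_p^p}p+\frac{\|z\|_q^q}q-\re\langle Ty,z\rangle,\\
D_T(y)&=\Gamma_T(y,Jy)=\re\langle(I-T)y,Jy\rangle .
\end{align*}
Since $T$ is self-adjoint and contractive on $L^p$ and $L^q$,
\begin{equation}\label{gap}
\int B(Ty,z)\dd\mu\le\Gamma_T(y,z),\qquad
\int B(y,Tz)\dd\mu\le\Gamma_T(y,z).
\end{equation}

\begin{lemma}\label{tri}
There is $C_1=C_1(p)$ such that for all contractions $S,T$
\begin{equation}\label{tri1}
\Gamma_{ST}(y,z)\le C_1\big(\Gamma_S(y,z)+D_T(y)\big).
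\end{equation}
Moreover, $D_{R_{t'}}(y)\le C(p,k)D_{R_t}(y)$ whenever $t\le t'\le kt$.
\end{lemma}

\begin{proof}
Expanding both sides, we see that
$$
\Gamma_{ST}(y,z)=\Gamma_S(y,z)+D_T(y)-\re\langle Ty-y,Sz-Jy\rangle .
$$
For vectors $y,y',z'$ and $y''=2y-y'$ we have, by (\ref{breg}),
\begin{align*}
-\re(y'-y,z'-Jy)&=B(y'',Jy)+B(y,z')-B(y'',z')\\
&\le CB(y',Jy)+B(y,z').
\end{align*}
We take $y'=Ty$ and $z'=Sz$, integrate, and use (\ref{gap}). This gives
(\ref{tri1}).

Next, $R_{t'}=R_t(\eta I+(1-\eta)R_{t'})$ with $\eta=t/t'$. By (\ref{tri1}),
$D_{R_{t'}}\le C_1(D_{R_t}+(1-\eta)D_{R_{t'}})$. Thus
$D_{R_{t'}}\le2C_1D_{R_t}$ if $C_1(1-\eta)\le1/2$, and the general case
follows by iteration.
\end{proof}

\section{Main results}

Our first result takes the place of the Calder\'on--Zygmund decomposition.

\begin{theorem}\label{dec}
Suppose that $L$ satisfies Assumption~\ref{a1} and that $0<\alpha<1/p$. There
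is $C=C(p,\alpha)$ with the following property. For $f\in L^p\cap L^2$ and
$\lambda>0$ there are a measurable set $\Omega$ and a decomposition
$f=P_0f+g+h$ such that
\begin{enumerate}
\item $\mu(\Omega)\le C\lambda^{-p}\|f\|_p^p$;
\item $\|g\|_2^2\le C\lambda^{2-p}\|f\|_p^p$;
\item $h$ lies in the $L^2$ closure of
$\{L^\alpha u\colon u\in\Dom(L^\alpha),\ u=0\text{ off }\Omega\}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main}
Suppose that $L$ and $A$ satisfy Assumptions~\ref{a1} and~\ref{a2} and that
$0<\alpha<1/p$. Then
$$
\mu(\{|AL^{-\alpha}f|>\lambda\})\le C(p,\alpha)
\Big(\frac{N\|f\|_p}{\lambda}\Big)^p
\qquad\forall\lambda>0,\ f\in L^p\cap L^2 .
$$
Consequently $\|AL^{-\alpha}\|_{L^r\to L^r}\le C(p,\alpha,r)N$ for all
$r\in(p,2]$.
\end{theorem}

\begin{prop}\label{sharp}
Let $1<p<2$ and $\alpha>0$. In each of the following cases there are
operators $L\ge0$ and $A$ which satisfy Assumption~\ref{a2} and have the
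stated properties.
\begin{enumerate}
\item If $\alpha>1/p$: Assumption~\ref{a1} holds, but $AL^{-\alpha}$ is not of
weak type $(r,r)$ for any $r<2$.
\item For any $\alpha$: Assumption~\ref{a1} holds, but $AL^{-\alpha}$ is not
of weak type $(r,r)$ for any $r<p$.
\item For any $\alpha$: $\sup_t\|\exp(-tL)\|_{L^1\to L^1}<\infty$, but
$AL^{-\alpha}$ is not of weak type $(r,r)$ for any $r<2$.
\end{enumerate}
\end{prop}

{\em Remarks.} 1. A self-adjoint $L^1$-contractive semigroup satisfies
Assumption~\ref{a1} for every $p\in(1,2)$. The weak type $(1,1)$ results of
\cite{CJLL,Ou,BHV} correspond to the limiting case $p=1$, which we do not
reprove. We do not know whether Theorem~\ref{main} holds for $\alpha=1/p$.

2. Theorem~\ref{main} drops the three hypotheses on $X$ and $L$ made in
\cite{Si}, but it does not formally contain the theorem of that paper. There
$\alpha$ is arbitrary and the semigroup need not be contractive. Parts (a)
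and (c) of Proposition~\ref{sharp} show that neither feature survives on a
general measure space.

3. Locality in Assumption~\ref{a2} is the measurable version, used also in
\cite{CJLL,BHV}, of the condition
$\operatorname{supp}Au\subseteq\operatorname{supp}u$ in \cite{Si}. It holds
for a differential operator of order $k$ whenever
$\Dom(L^\alpha)\subset W^{k,1}_{\rm loc}$, because the derivatives of a
Sobolev function vanish a.e. on its zero set.

\section{Contractivity on $L^p$}\label{contr}

We now verify Assumption~\ref{a1} for a class of operators which covers all
our applications. Computations of this kind are well known
(see \cite{LS,CM,CaD,CMO}). We give the argument because we need the endpoint
exponent.

Let $M$ be a Riemannian manifold, not necessarily complete, and let $\mu$ have
a smooth positive density. Let $E$ be a Hermitian bundle over $M$ with a
metric connection $\nabla$ whose coefficients are locally square integrable.
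Let $V_\pm\ge0$ be locally integrable Hermitian endomorphisms of $E$, and let
$0\le\Lambda\le I$ be a measurable Hermitian endomorphism of $T^*M\otimes E$.
As $\V$ we take either the space of all $u$ with
$u,\nabla u,V_+^{1/2}u\in L^2$, or the closure of $C_c^\infty$ in this space.
We put
$$
\E(u)=\int_M\big[(\Lambda\nabla u,\nabla u)+(V_+u,u)-(V_-u,u)\big]\dd\mu
$$
and suppose that for some $0<\vartheta<1$
\begin{equation}\label{coer}
\E(u)\ge\vartheta^2\big(\|\nabla u\|_2^2+\|V_+^{1/2}u\|_2^2\big)
\qquad\forall u\in\V .
\end{equation}
Then $\E$ is closed and defines a self-adjoint operator $L\ge0$.

\begin{theorem}\label{form}
The operator $L$ satisfies Assumption~\ref{a1} with $p=2/(1+\vartheta)$. The
operators $A=\nabla$ and $A=V_\pm^{1/2}$ satisfy Assumption~\ref{a2} with
$\alpha=1/2$ and $N=1/\vartheta$.
\end{theorem}

\begin{proof}
The second assertion follows from (\ref{coer}) and Remark~3. For the first,
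note that $\vartheta=1-2/q$. Let $f\in L^2\cap L^q$, $u=R_tf$ and
$m=\min(|u|,k)$. Put $w=m^{(q-2)/2}u$ and $\phi=m^{q-2}u$. These are Lipschitz
radial functions of $u$, so they belong to $\V$.

On $\{0<|u|<k\}$ we have $u=|w|^{-\vartheta}w$ and $\phi=|w|^\vartheta w$.
With $\zeta=d|w|\otimes w/|w|$ this gives
$$
\nabla u=|w|^{-\vartheta}(\nabla w-\vartheta\zeta),\qquad
\nabla\phi=|w|^{\vartheta}(\nabla w+\vartheta\zeta).
$$
Since $|\zeta|\le|\nabla w|$, on this set
$$
\re(\Lambda\nabla u,\nabla\phi)
=(\Lambda\nabla w,\nabla w)-\vartheta^2(\Lambda\zeta,\zeta)
\ge(\Lambda\nabla w,\nabla w)-\vartheta^2|\nabla w|^2 .
$$
Almost everywhere outside it,
$(\Lambda\nabla u,\nabla\phi)=(\Lambda\nabla w,\nabla w)$. Also
$(V_\pm u,\phi)=(V_\pm w,w)$. Hence
$\re\langle Lu,\phi\rangle\ge\E(w)-\vartheta^2\|\nabla w\|_2^2\ge0$. As
$|\phi|^p\le|w|^2$, it follows that
$$
\|w\|_2^2=\langle u,\phi\rangle\le\re\langle f,\phi\rangle
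\le\|f\|_q\|w\|_2^{2/p}.
$$
Letting $k\to\infty$ we get $\|R_tf\|_q\le\|f\|_q$. The formula
$\exp(-tL)=\lim_nR_{t/n}^n$ and duality complete the proof.
\end{proof}

\section{The decomposition, proof of Theorem~\ref{dec}}

\subsection{A maximal inequality}

Every $v\in\C^l$ can be written uniquely as $v=a(v)+b(v)$ with $a(v)=Jb(v)$.
Both terms are non-negative multiples of $v$. Let
$$
\Psi(v)=\tfrac12|a(v)|^2+\tfrac1p|b(v)|^p ;
$$
this is the Moreau envelope of $|v|^p/p$. By convexity, for all
$a',b'\in\C^l$,
$$
\tfrac12|a'|^2+\tfrac1p|b'|^p\ge\Psi(v)+\re(a'+b'-v,a(v))
+\tfrac12|a'-a(v)|^2 .
$$
In particular
\begin{align}
\Psi(a'+b')&\le\tfrac12|a'|^2+\tfrac1p|b'|^p,\label{psi1}\\
\Psi(v')-\Psi(v)&\ge\re(v'-v,a(v))+\tfrac12|a(v')-a(v)|^2 .\label{psi2}
\end{align}
Note that $|a(v)|^q=|b(v)|^p=|a(v)||b(v)|\le|v|^2$. So for $u\in L^2$ we have
$a(u)\in L^2\cap L^q$, $b(u)\in L^2\cap L^p$ and
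\begin{equation}\label{key}
\re\langle(I-R_t)u,a(u)\rangle=Q_t(a(u))+D_{R_t}(b(u)).
\end{equation}

Fix a truncation $\Upsilon$ whose profile $\theta$ takes values in $[0,1/2]$,
vanishes on $(0,1]$ and equals $1/2$ on $[2,\infty)$. By Lemma~\ref{chain}
there is $K=K(p)\ge3$ such that
\begin{equation}\label{K}
\E(u+\Upsilon(v-u))\le\tfrac K2\big(\E(u)+\E(v)\big)\qquad\forall u,v\in\V .
\end{equation}
For $j\in\mathbf Z$ let $s_j=K^j$. We abbreviate $Q_{s_j}$ to $Q^j$ and
$D_{R_{s_j}}$ to $D^j$. Given $f\in L^p\cap L^2$, put $F_j=R_{Ks_j}f$. The
resolvent identity reads
\begin{equation}\label{res}
F_{j-1}-F_j=(K-1)(I-R_{s_j})F_j .
\end{equation}

For positive semigroups the next lemma follows from Akcoglu's theorem
\cite{Ak}. In our setting there is no positivity, and we use Lemma~\ref{chain}
instead.

\begin{lemma}\label{max}
For all $\lambda>0$ we have
$\mu(\{\sup_j|F_j|>\lambda\})\le C(p)\lambda^{-p}\|f\|_p^p$.
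\end{lemma}

\begin{proof}
Fix $n$ and put $H_{n+1}=0$. For $j=n,n-1,\dots,-n$ define\footnote{This
recursion is a variant of the play operator from the theory of hysteresis.}
\begin{gather*}
c_j=a(F_j+H_{j+1}),\qquad\tilde c_j=R_{s_j}c_j,\\
d_j=\Upsilon(\tilde c_j-H_{j+1}),\qquad H_j=H_{j+1}+d_j .
\end{gather*}
All sums below run over $|j|\le n$. By (\ref{K}) each $H_j$ belongs to $\V$,
and
$$
\sum s_j\E(H_{j+1})\le\frac1K\sum s_j\E(H_j)
\le\frac12\sum s_j\big(\E(H_{j+1})+\E(\tilde c_j)\big).
$$
Thus $\sum s_j\E(H_{j+1})\le\sum s_j\E(\tilde c_j)$. By (\ref{key}), the
Cauchy--Schwarz inequality and (\ref{Q}),
\begin{align*}
\re\langle(I-R_{s_j})F_j,c_j\rangle
&\ge Q^j(c_j)-\re\langle(I-R_{s_j})H_{j+1},c_j\rangle\\
&\ge\tfrac12\big(Q^j(c_j)-Q^j(H_{j+1})\big)\\
&\ge\tfrac12\big(\|c_j-\tilde c_j\|_2^2+s_j\E(\tilde c_j)
-s_j\E(H_{j+1})\big).
\end{align*}
Summing, and using (\ref{res}) and $K\ge3$, we obtain
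\begin{equation}\label{m1}
\sum\re\langle F_{j-1}-F_j,c_j\rangle\ge\sum\|c_j-\tilde c_j\|_2^2 .
\end{equation}
The choice of $\Upsilon$ gives $\re(d_j,\tilde c_j-H_{j+1})\ge|d_j|$ and
$|d_j|^2\le|d_j|/2$. Hence, pointwise,
\begin{equation}\label{m2}
\begin{aligned}
\re(d_j,c_j)&\ge|d_j|+\re(d_j,H_{j+1})+\re(d_j,c_j-\tilde c_j)\\
&\ge\tfrac12\big(|d_j|+|H_j|^2-|H_{j+1}|^2-|c_j-\tilde c_j|^2\big).
\end{aligned}
\end{equation}
By (\ref{psi2}),
$$
\Psi(F_{j-1}+H_j)-\Psi(F_j+H_{j+1})\ge\re(F_{j-1}-F_j+d_j,c_j).
$$
We sum over $j$ and integrate. With $G=\sum(|d_j|+|c_j-\tilde c_j|^2)$, the
inequalities (\ref{m1}), (\ref{m2}) and (\ref{psi1}) give
$$
\tfrac12\|H_{-n}\|_2^2+\tfrac12\|G\|_1\le\int\Psi(F_{-n-1}+H_{-n})\dd\mu
\le\tfrac12\|H_{-n}\|_2^2+\tfrac1p\|f\|_p^p .
$$
So $\mu(\{G\ge1/2\})\le4\|f\|_p^p$.

At a point where $G<1/2$ we have $|H_{j+1}|<1/2$, $|c_j-\tilde c_j|<1$ and
$|d_j|<1/2$ for all $|j|\le n$. The last inequality forces
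$|\tilde c_j-H_{j+1}|<2$. Thus $|c_j|<4$, and
$|F_j|\le|c_j|+|c_j|^{q-1}+|H_{j+1}|\le5+4^{q-1}$. Letting $n\to\infty$ proves
the lemma for $\lambda=5+4^{q-1}$. The general case follows by homogeneity.
\end{proof}

\subsection{A free boundary problem}

The next lemma is the central step. It gives the decomposition at a single
scale, at a cost $\delta$ which will turn out to be summable over the scales.

\begin{lemma}\label{fb}
Let $s>0$, $0<\beta<1/p$, $y\in L^p\cap L^2$ and $z\in L^q\cap\V$, with
$\mu(\{z\ne0\})<\infty$. Put $\delta=\Gamma_{R_s}(y,z)+s\E(z)$. Then
$R_sy=w+e$, where $e\in\Dom(L^\beta)$ and
$$
\mu(\{w\ne0,\ z=0\})+\|(I+sL)^\beta e\|_2^2\le C(p,\beta)\,\delta .
$$
\end{lemma}

\begin{proof}
Replacing $L$ by $sL$ we may assume that $s=1$. Put $v=R_1y$, $Z=\{z=0\}$ and
$\kappa=2-p\in(0,1)$. By (\ref{gap})
\begin{equation}\label{vZ}
\int_Z|v|^p\dd\mu\le p\,\delta .
\end{equation}
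If $\delta=0$ we take $w=v$, so assume that $\delta>0$. We shall choose $w$ as
an approximate minimizer of
$$
\I(w)=\|v-w\|_\V^2+\int_Z|w|^\kappa\dd\mu .
$$

{\em Step 1. A flow.} For $u\in L^p\cap\V$ we solve, at each point of $X$,
$$
\partial_\sigma u_\sigma=z-Ju_\sigma,\qquad u_0=u .
$$
The map $J$ is continuous and monotone. So the solution exists for all
$\sigma\ge0$, is unique, depends continuously on the values of $u$ and $z$,
and satisfies $|u_\sigma|\le|u|+\sigma|z|$. Since $z\in L^p$, the curve
$u_\sigma$ is continuous in $L^p\cap L^2$ and $u_\sigma-u$ is $C^1$ in $L^q$.
Moreover
\begin{gather}
\|u_\sigma-u\|_q\le\sigma\big(\|z\|_q+(\|u\|_p+\sigma\|z\|_p)^{p-1}\big),
\label{f1}\\
|u_\sigma|^\kappa=(|u|^\kappa-\kappa\sigma)_+\quad\text{on }Z .\label{f2}
\end{gather}
We claim that
\begin{equation}\label{f3}
\|v-u_\sigma\|_\V^2+2\delta\le\exp(\sigma)\big(\|v-u\|_\V^2+2\delta\big).
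\end{equation}

For $0<\tau<1$ put $L_\tau=(I-R_\tau)/\tau$ and $y_\tau=(I+L_\tau)v$. Then
$y_\tau=(R_\tau y-\tau R_1y)/(1-\tau)$, so
$\limsup_{\tau\to0}\|y_\tau\|_p\le\|y\|_p$. Let
$$
\omega(\sigma)=\langle(I+L_\tau)(v-u_\sigma),v-u_\sigma\rangle .
$$
As $L_\tau$ is self-adjoint and bounded on $L^p$, the function $\omega$ is
$C^1$, and
\begin{align*}
\tfrac12\omega'(\sigma)
&=\re\langle(I+L_\tau)(v-u_\sigma),Ju_\sigma-z\rangle\\
&=\re\langle y_\tau-u_\sigma,Ju_\sigma-z\rangle
+\re\langle y_\tau-v,z\rangle\\
&\qquad-\re\langle L_\tau u_\sigma,Ju_\sigma\rangle
-\re\langle L_\tau(v-u_\sigma),z\rangle .
\end{align*}
Young's inequality, applied to $(y_\tau,Ju_\sigma)$ and to $(u_\sigma,z)$,
bounds the sum of the first two terms by
$$
\gamma_\tau=\tfrac1p\|y_\tau\|_p^p+\tfrac1q\|z\|_q^q-\re\langle v,z\rangle .
$$
The third term is non-positive by (\ref{accr}). The fourth is at most
$(\omega(\sigma)+\E(z))/2$. Thus $\omega'\le\omega+2\gamma_\tau+\E(z)$, and
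$\limsup_{\tau\to0}(2\gamma_\tau+\E(z))\le2\delta$. We integrate in $\sigma$,
let $\tau\to0$ and use (\ref{Q}). This proves (\ref{f3}).

{\em Step 2. The choice of $w$.} Let $w^0$ be the value at $\sigma=1/\kappa$
of the flow started from $v$. On $Z$ we have
$|w^0|^\kappa=(|v|^\kappa-1)_+\le|v|^p$. So $\I(w^0)\le C\delta$ by (\ref{vZ})
and (\ref{f3}).

The set $\{\I\le\I(w^0)\}$ is bounded in $L^2$. It is also bounded in $L^p$,
because $|w|^p\le|w|^\kappa+|w|^2$ and $\mu(X\setminus Z)<\infty$. By
(\ref{f1}) there is therefore a finite number $b$ such that
$\|u_\sigma-u\|_q\le b\sigma$ whenever $\sigma\le1/\kappa$ and
$u=v-R_t(v-w)$, with $t\ge0$ and $\I(w)\le\I(w^0)$. Here $R_0=I$. Choose
$\e>0$ with $\e b\le\delta$ and $\e^2\le\delta$.

Extend $\I$ by $+\infty$ from $\V$ to the Banach space $L^2+L^q$. A sequence
which converges in this space, and on which $\I$ is bounded, has a subsequence
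converging a.e. and weakly in $\V$. So $\I$ is lower semicontinuous, by
Fatou's lemma. Ekeland's variational principle \cite{Ek}, valid for any proper
lower semicontinuous function bounded below on a complete metric space,
provides $w$ such that $\I(w)\le\I(w^0)$ and
$$
\I(w)\le\I(w')+\e\|w'-w\|_{L^2+L^q}\qquad\forall w' .
$$

Put $e=v-w$, so that $\|e\|_\V^2\le C\delta$. For $t\ge0$ let $\phi=e-R_te$
and $u=w+\phi=v-R_te$. We take $w'=u_\sigma$ with $0<\sigma\le1/\kappa$. By
(\ref{f2}) and (\ref{f3}),
\begin{multline}\label{comp}
\|e\|_\V^2-\|R_te\|_\V^2
+\int_Z\big[|w|^\kappa-(|w+\phi|^\kappa-\kappa\sigma)_+\big]\dd\mu\\
\le C\sigma\delta+\delta^{1/2}\|\phi\|_2 .
\end{multline}

{\em Step 3. The support of $w$.} For $t=0$, (\ref{comp}) says that
$$
\int_Z\min(|w|^\kappa,\kappa\sigma)\dd\mu\le C\sigma\delta .
$$
Dividing by $\sigma$ and letting $\sigma\to0$, we get
$\mu(Z\cap\{w\ne0\})\le C\delta$.

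{\em Step 4. The smoothness of $e$.}\footnote{The idea of obtaining Besov
regularity by comparing the values of a functional, without using its Euler
equation, appears in \cite{Sa}.}
Let $0<t\le1$ and $\kappa\sigma=t^{\kappa/p}$. For $x\ge0$
$$
(1+x)\big(1-(1+tx)^{-2}\big)\ge\frac2t\Big(\frac{tx}{1+tx}\Big)^2,
$$
so $\|e\|_\V^2-\|R_te\|_\V^2\ge2\|\phi\|_2^2/t$. Since $\kappa<1$,
$$
(|w+\phi|^\kappa-t^{\kappa/p})_+\le|w|^\kappa+(|\phi|^\kappa-t^{\kappa/p})_+
\le|w|^\kappa+|\phi|^2/t .
$$
In the last step we used that $|\phi|^\kappa=|\phi|^2|\phi|^{-p}<|\phi|^2/t$
when $|\phi|^p>t$. Now (\ref{comp}) gives
$$
\frac{\|\phi\|_2^2}t\le Ct^{\kappa/p}\delta+\delta^{1/2}\|\phi\|_2
\le Ct^{\kappa/p}\delta+\frac{t\delta}2+\frac{\|\phi\|_2^2}{2t}.
$$
As $t\le t^{\kappa/p}$ and $1+\kappa/p=2/p$, we conclude that
$\|e-R_te\|_2^2\le Ct^{2/p}\delta$. Taking $t=2^{-k}$ we get
$\|\mathbf 1_{[2^k,\infty)}(L)e\|_2^2\le C2^{-2k/p}\delta$ for $k\ge0$. Hence
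$$
\|(I+L)^\beta e\|_2^2\le C\|e\|_2^2+C\delta\sum_{k\ge0}2^{2k(\beta-1/p)}
\le C\delta .
$$
\end{proof}

\subsection{Summation over the scales}

\begin{proof}[Proof of Theorem~\ref{dec}]
By homogeneity we may assume that $\lambda=1$.

{\em Step 1. The basic energy estimate.} Put $a_j=a(F_j)$, $b_j=b(F_j)$ and
$\tilde a_j=R_{s_j}a_j$. By (\ref{psi2}), (\ref{res}) and (\ref{key}),
$$
\int\big[\Psi(F_{j-1})-\Psi(F_j)\big]\dd\mu
\ge(K-1)\big(Q^j(a_j)+D^j(b_j)\big)+\tfrac12\|a_j-a_{j-1}\|_2^2 .
$$
By (\ref{psi1}), $0\le\int\Psi(F_j)\dd\mu\le\|f\|_p^p$. Therefore
\begin{equation}\label{en}
\sum_{j\in\mathbf Z}\big(Q^j(a_j)+D^j(b_j)+\|a_j-a_{j-1}\|_2^2\big)
\le2\|f\|_p^p .
\end{equation}

{\em Step 2. Large and small values of $F_j$.} Choose a non-decreasing
function $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$, such
that $\chi$ and $\chi^{q-1}$ are smooth. Since $q>2$, both
$\Theta(v)=\chi(|v|)v$ and $\Xi(v)=J^{-1}v-J^{-1}\Theta(v)$ are truncations.
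Define
$$
y_j=J^{-1}\Theta(a_j),\qquad W_j=F_j-y_j=a_j+\Xi(a_j),\qquad
z_j=\Theta(\tilde a_j).
$$
Then $|y_j|\le|F_j|$, $z_j\in L^q\cap\V$ and
$\{z_j\ne0\}\subseteq\{|\tilde a_j|>1\}$. By Lemma~\ref{chain}, (\ref{Q}) and
(\ref{en}),
\begin{equation}\label{W}
\sum_j\big(Q^j(W_j)+\|W_j-W_{j-1}\|_2^2+s_j\E(z_j)\big)\le C\|f\|_p^p .
\end{equation}

The field $v\mapsto\Theta(a(v))$ is radial, and its length is a non-decreasing
function of $|v|$ bounded by $|v|^{p-1}$. It is thus the gradient of a convex
function $\Phi$ with $0\le\Phi(v)\le|v|^p$. By (\ref{res}) and
Lemma~\ref{chain},
\begin{align*}
D^j(y_j)&=\re\langle(I-R_{s_j})(F_j-W_j),\Theta(a_j)\rangle\\
&\le\frac1{K-1}\int\big[\Phi(F_{j-1})-\Phi(F_j)\big]\dd\mu+CQ^j(a_j).
\end{align*}
Next, $\Theta$ is Lipschitz, $|\Theta(v)|\le|v|$ and $q>2$. So (\ref{breg})
gives $B(y_j,z_j)\le CB(b_j,\tilde a_j)$, and then (\ref{gap}) gives
$\Gamma_I(y_j,z_j)\le CD^j(b_j)$. Summing over $j$, we obtain
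\begin{equation}\label{yz}
\sum_j\big(D^j(y_j)+\Gamma_I(y_j,z_j)\big)\le C\|f\|_p^p .
\end{equation}

{\em Step 3. A reproducing formula.} Let $\nu$ be the probability measure on
$[K,K^2]$ proportional to $\tau^{\alpha-1}\dd\tau$, and put
$$
m(x)=\int\frac{1+Kx}{(1+\tau x)^2}\dd\nu(\tau)\le\frac1{1+x}.
$$
For $x>0$ the sum $\sum_j(s_jx)^\alpha m(s_jx)(1+Ks_jx)^{-1}$ is a fixed
multiple of $\int_0^\infty\tau^{\alpha-1}(1+\tau)^{-2}\dd\tau$. We denote its
value by $c=c(p,\alpha)>0$. The terms are non-negative, so in $L^2$
\begin{equation}\label{rep}
c(f-P_0f)=\lim_{n\to\infty}\sum_{|j|\le n}(s_jL)^\alpha m(s_jL)(y_j+W_j).
\end{equation}

Write $m(s_jL)=R_{s_j}T_j$. Then $T_j=\int S_{1,\tau}S_{K,\tau}\dd\nu(\tau)$,
where
$$
S_{k,\tau}=(I+ks_jL)R_{\tau s_j}=\frac k\tau I
+\Big(1-\frac k\tau\Big)R_{\tau s_j}.
$$
Hence $T_j$ is a contraction. Lemma~\ref{tri} shows, in turn, that
$D_{S_{k,\tau}}$, $D_{T_j}$ and $D_{R_{s_j}T_j}$ are bounded by $CD^j$. One
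more application of (\ref{tri1}), with $S=I$, gives
$$
\Gamma_{R_{s_j}}(T_jy_j,z_j)\le\Gamma_{R_{s_j}T_j}(y_j,z_j)
\le C\big(\Gamma_I(y_j,z_j)+D^j(y_j)\big).
$$
Fix $\beta=(\alpha+1/p)/2$ and apply Lemma~\ref{fb} with $s=s_j$, $y=T_jy_j$
and $z=z_j$. By (\ref{W}) and (\ref{yz}) we get $m(s_jL)y_j=w_j+e_j$, where
\begin{equation}\label{we}
\sum_j\Big(\mu(\{w_j\ne0,\ z_j=0\})+\|(I+s_jL)^\beta e_j\|_2^2\Big)
\le C\|f\|_p^p .
\end{equation}
Note that $w_j\in\Dom(L^\alpha)$.

{\em Step 4. The exceptional set.} Put
$$
\Omega=\{\sup_j|F_j|>\tfrac12\}\cup\bigcup_j\{|a_j-\tilde a_j|>\tfrac12\}
\cup\bigcup_j\{w_j\ne0,\ z_j=0\}.
$$
By Lemma~\ref{max}, (\ref{Q}), (\ref{en}) and (\ref{we}) we have
$\mu(\Omega)\le C\|f\|_p^p$. Off $\Omega$ we have
$|\tilde a_j|\le|F_j|+1/2\le1$. Hence $z_j=0$, and so $w_j=0$, for every $j$.

{\em Step 5. The good part.} Since $0<\alpha<\beta$, the sum
$\sum_j(s_jx)^{2\alpha}(1+s_jx)^{-2\beta}$ is bounded for $x\ge0$. The
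spectral theorem, the Cauchy--Schwarz inequality and (\ref{we}) give
\begin{equation}\label{g1}
\Big\|\sum_{|j|\le n}(s_jL)^\alpha e_j\Big\|_2^2\le C\|f\|_p^p .
\end{equation}
To treat $W_j$, represent $L$ unitarily as multiplication by a function
$x\ge0$ on some $L^2$ space. Let $\widehat W_j$ be the image of $W_j$, and put
$$
G^2=\sum_k\Big(|\widehat W_k-\widehat W_{k-1}|^2
+\frac{s_kx}{1+s_kx}|\widehat W_k|^2\Big).
$$
By (\ref{W}), $\|G\|_2^2\le C\|f\|_p^p$. At a point where $x>0$ choose $i$ with
$1\le s_ix<K$. Then
$$
|\widehat W_j|\le(\sqrt2+|j-i|^{1/2})G,\qquad
(s_jx)^\alpha m(s_jx)\le CK^{-\min(\alpha,1-\alpha)|j-i|}.
$$
So $\sum_j(s_jx)^\alpha m(s_jx)|\widehat W_j|\le CG$, which is also true where
$x=0$. Consequently
\begin{equation}\label{g2}
\Big\|\sum_{|j|\le n}(s_jL)^\alpha m(s_jL)W_j\Big\|_2^2\le C\|f\|_p^p .
\end{equation}

The functions $u_n=c^{-1}\sum_{|j|\le n}s_j^\alpha w_j$ belong to
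$\Dom(L^\alpha)$ and vanish off $\Omega$. By (\ref{rep}), (\ref{g1}) and
(\ref{g2}),
$$
\limsup_{n\to\infty}\|f-P_0f-L^\alpha u_n\|_2^2\le C\|f\|_p^p .
$$
We let $h$ be the orthogonal projection of $f-P_0f$ onto the closed subspace
described in (c), and put $g=f-P_0f-h$.
\end{proof}

\section{Riesz transform, proofs of Theorem~\ref{main} and
Proposition~\ref{sharp}}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $N=1$. Decompose $f$ at level $\lambda$ by
Theorem~\ref{dec}. If $u\in\Dom(L^\alpha)$ vanishes off $\Omega$, then so does
$AL^{-\alpha}(L^\alpha u)=Au$. By $L^2$ continuity, $AL^{-\alpha}h$ vanishes
off $\Omega$ as well. Hence
$$
\mu(\{|AL^{-\alpha}f|>\lambda\})\le\mu(\Omega)
+\lambda^{-2}\|AL^{-\alpha}g\|_2^2\le C\lambda^{-p}\|f\|_p^p .
$$
The $L^r$ bounds follow from the Marcinkiewicz interpolation theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
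Let $X=\{0,1\}$, with masses $1$ and $M\ge1$. Let $A$ be multiplication by
$\mathbf 1_{\{1\}}$, and let $L$ be defined by the form
$\e|u_0|^2+M|u_1-\eta u_0|^2$. That is,
$$
(Lu)_0=\e u_0-M\eta(u_1-\eta u_0),\qquad(Lu)_1=u_1-\eta u_0 .
$$
Assume that $\e,\eta>0$, $\e\le1/4$ and $M\eta^2\le1/4$. The determinant of
$L$ is $\e$, its trace is at most $3/2$, and one diagonal entry is $1$. So the
eigenvalues satisfy $1\le\lambda_2\le3/2$ and $2\e/3\le\lambda_1\le\e$. An
eigenvector for $\lambda_1$ is $\varphi=(1,\eta/(1-\lambda_1))$, and
$$
(L^{-\alpha}\mathbf 1_{\{0\}})_1
=\eta\,\frac{\lambda_1^{-\alpha}-\lambda_2^{-\alpha}}{\lambda_2-\lambda_1}.
$$
It follows that, with positive constants depending only on $\alpha$,
\begin{equation}\label{ex}
\begin{aligned}
\|AL^{-\alpha}\|_{L^2\to L^2}&\le1+C\e^{-\alpha}\eta M^{1/2},\\
\|AL^{-\alpha}\|_{L^r\to L^{r,\infty}}&\ge c\,\e^{-\alpha}\eta M^{1/r}.
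\end{aligned}
\end{equation}

If $\eta=(\e/M)^{1/p}$, then Assumption~\ref{a1} holds. Indeed, $T=\exp(-tL)$
preserves positivity, and $h=(1,\eta)$ satisfies $Lh\ge0$ and
$L(h^{p-1})\ge0$. So $Th\le h$ and $T(h^{p-1})\le h^{p-1}$. H\"older's
inequality gives $|Tf|^p\le h^{p-1}T(|f|^ph^{1-p})$, and integration gives
$\|Tf\|_p\le\|f\|_p$.

For (a) take this $\eta$ and $\e=M^{-(2-p)/(2\alpha p-2)}$. Then
$\e^{-\alpha}\eta M^{1/2}=1$. For (b) take this $\eta$ and $\e=1/4$. For (c)
take $\eta=1/M$ and $\e=M^{-1/(2\alpha)}$, so that again
$\e^{-\alpha}\eta M^{1/2}=1$. In case (c) the orthogonal projection $P$ onto
$\varphi$ has $L^1$ norm $\|\varphi\|_1\|\varphi\|_\infty/\|\varphi\|_2^2\le3$.
Hence $\exp(-tL)=\exp(-t\lambda_1)P+\exp(-t\lambda_2)(I-P)$ has $L^1$ norm at
most $7$.

As $M\to\infty$, the first norm in (\ref{ex}) stays bounded in all three
cases. The second is at least $cM^{1/r-1/2}$ in cases (a) and (c), and at
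least $cM^{1/r-1/p}$ in case (b). The direct sum over all large integers $M$
is the required example.
\end{proof}

\section{Hodge Laplacian and Riesz transform for exponents above $2$}

Let $M$ be a complete Riemannian manifold with its Riemannian measure. By the
Weitzenb\"ock formula, the Hodge Laplacian on $k$-forms is
$\Delta_k=\nabla^*\nabla+\mathcal R_+-\mathcal R_-$. Here $\mathcal R_\pm$ are
the positive and negative parts of a curvature endomorphism, which for $k=1$
is the Ricci tensor.

\begin{coro}\label{hodge}
Suppose that for some $0<\vartheta<1$ and all smooth compactly supported
$k$-forms $\omega$
$$
\langle\mathcal R_-\omega,\omega\rangle\le(1-\vartheta^2)
\big(\|\nabla\omega\|_2^2+\langle\mathcal R_+\omega,\omega\rangle\big).
$$
Put $p=2/(1+\vartheta)$ and $q=2/(1-\vartheta)$. Then $\nabla\Delta_k^{-1/2}$,
$d\Delta_k^{-1/2}$ and $d^*\Delta_k^{-1/2}$ are of weak type $(p,p)$ and
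bounded on $L^r$ for $p<r\le2$. If $k=1$, then $d\Delta_0^{-1/2}$ is bounded
on $L^r$ for $2\le r<q$, and from the Lorentz space $L^{q,1}$ to $L^q$. All
bounds depend only on $\vartheta$ and $r$.
\end{coro}

\begin{proof}
Since $\Delta_k$ is essentially self-adjoint on $C_c^\infty$, it is the
operator of \S\ref{contr} with $\Lambda=I$, $V_\pm=\mathcal R_\pm$ and $\V$
the closure of $C_c^\infty$. The operators $d$ and $d^*$ are local, and
$\|d\omega\|_2^2+\|d^*\omega\|_2^2=\E(\omega)$. So the first assertion follows
from Theorems~\ref{form} and~\ref{main}. The second follows by duality, as in
\cite{Si}, because $(d\Delta_0^{-1/2})^*=d^*\Delta_1^{-1/2}$.
\end{proof}

{\em Remark.} With doubling and Gaussian bounds as additional hypotheses, a
larger range depending on the doubling dimension is known for $k=1$
\cite{Ma,CMO}. Without them, Cometx \cite{Co} studied
Littlewood--Paley--Stein functions under the same curvature condition, and
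their relation to the Riesz transform. Other recent results for exponents
above $2$ can be found in \cite{CDLY,He}.

\section{Other applications}

\subsection{Schr\"odinger operators with negative potentials}\label{schr}

Let $M$ be any Riemannian manifold, $Y$ a real $1$-form in $L^2_{\rm loc}$,
and $0\le V_\pm\in L^1_{\rm loc}$. Suppose that for some $0<\vartheta<1$ and
all $u\in C_c^\infty(M)$
$$
\int V_-|u|^2\dd\mu\le(1-\vartheta^2)\int\big(|du+iuY|^2+V_+|u|^2\big)\dd\mu .
$$
Let $L=(d+iY)^*(d+iY)+V_+-V_-$ be defined by closing its form on $C_c^\infty$.
Theorems~\ref{form} and~\ref{main} give the following result.

\begin{coro}\label{sch}
The operators $(d+iY)L^{-1/2}$ and $V_\pm^{1/2}L^{-1/2}$ are of weak type
$(p,p)$ for $p=2/(1+\vartheta)$, and bounded on $L^r$ for $p<r\le2$. The
bounds depend only on $\vartheta$ and $r$.
\end{coro}

{\em Remarks.} 1. The case $V_-=0$ is treated in \cite{Si} under doubling and
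heat kernel bounds, and \cite{Ou} proves weak type $(1,1)$ for magnetic Riesz
transforms without them. Negative potentials are treated in \cite{AO}, under
doubling and Gaussian bounds.

2. Corollary~\ref{sch} is optimal for every $\vartheta$. On three-dimensional
hyperbolic space $\Delta\ge1$, so we may take $L=\Delta-1+\vartheta^2$. The
heat kernel of $L$ at distance $\rho$ is
$(4\pi t)^{-3/2}(\rho/\sinh\rho)\exp(-\vartheta^2t-\rho^2/4t)$. Hence
$L^{-1/2}$ has the kernel
$k(\rho)=\vartheta K_1(\vartheta\rho)/(2\pi^2\sinh\rho)$, where $K_1$ is the
modified Bessel function. For large $\rho$ we have
$-k'(\rho)\asymp\rho^{-1/2}\exp(-2\rho/p)$. If $f$ is the indicator function
of a ball, it follows that $|dL^{-1/2}f|\ge c\rho^{-1/2}\exp(-2\rho/p)$ at
large distance $\rho$ from the centre. The area of a large sphere is
comparable to $\exp(2\rho)$, and $p<2$. So $dL^{-1/2}f$ is neither in $L^p$
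nor in $L^{r,\infty}$ for any $r<p$.

\subsection{Elliptic systems on open sets}

Let $U\subseteq\R^n$ be any open set. Let $\Lambda$ be a measurable field of
Hermitian matrices on $\C^n\otimes\C^l$ with $\vartheta^2I\le\Lambda\le I$,
where $0<\vartheta<1$. Define $L$ by the form
$\int_U(\Lambda\nabla u,\nabla u)\dd x$ on $W_0^{1,2}(U;\C^l)$ or on
$W^{1,2}(U;\C^l)$. Theorems~\ref{form} and~\ref{main} apply once more.

\begin{coro}
The operator $\nabla L^{-1/2}$ is of weak type $(p,p)$ for
$p=2/(1+\vartheta)$, and bounded on $L^r$ for $p<r\le2$. The bounds depend
only on $\vartheta$ and $r$.
\end{coro}

The off-diagonal method \cite{BK,Au} relies on Sobolev embeddings, and its
constants depend on $n$. The bounds above are independent of $n$ and $l$. They
also cover the Neumann problem on open sets for which no Sobolev embedding
holds.

\begin{thebibliography}{99}

\bibitem{Ak} M.~A. Akcoglu, A pointwise ergodic theorem in $L_p$-spaces,
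\emph{Canad. J. Math.} 27 (1975), 1075--1082.

\bibitem{AP} H.~W. Alt and D. Phillips, A free boundary problem for semilinear
elliptic equations, \emph{J. Reine Angew. Math.} 368 (1986), 63--107.

\bibitem{AO} J. Assaad and E.~M. Ouhabaz, Riesz transforms of Schr\"odinger
operators on manifolds, \emph{J. Geom. Anal.} 22 (2012), 1108--1136.

\bibitem{Au} P. Auscher, On necessary and sufficient conditions for
$L^p$-estimates of Riesz transforms associated to elliptic operators on $\R^n$
and related estimates, \emph{Mem. Amer. Math. Soc.} 186 (2007), no. 871.

\bibitem{BHV} R. Ba\~nuelos, M. Hormozi and A. Volberg, The Br\'ezis--Strauss
decomposition and its applications, arXiv:2612.06870.

\bibitem{BK} S. Blunck and P.~C. Kunstmann, Weak type $(p,p)$ estimates for
Riesz transforms, \emph{Math. Z.} 247 (2004), 137--148.

\bibitem{Br} H. Br\'ezis, \emph{Op\'erateurs maximaux monotones et
semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

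\bibitem{BS} H. Br\'ezis and W.~A. Strauss, Semi-linear second-order elliptic
equations in $L^1$, \emph{J. Math. Soc. Japan} 25 (1973), 565--590.

\bibitem{CaD} A. Carbonaro and O. Dragi\v cevi\'c, Convexity of power
functions and bilinear embedding for divergence-form operators with complex
coefficients, \emph{J. Eur. Math. Soc.} 22 (2020), 3175--3221.

\bibitem{CDLY} P. Chen, X.~T. Duong, J. Li and L. Yan, Riesz transforms on
complete Riemannian manifolds for $p>2$, arXiv:2611.35488.

\bibitem{CMO} P. Chen, J. Magniez and E.~M. Ouhabaz, Riesz transforms on
non-compact manifolds, arXiv:1411.0137.

\bibitem{CJLL} R. Chen, R. Jiang, B. Li and H.-Q. Li, The Coulhon--Duong
conjecture for the Riesz transform on complete Riemannian manifolds,
arXiv:2609.23503.

\bibitem{CM} A. Cialdea and V. Maz'ya, Criterion for the $L^p$-dissipativity
of second order differential operators with complex coefficients,
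\emph{J. Math. Pures Appl.} 84 (2005), 1067--1100.

\bibitem{Co} T. Cometx, Littlewood--Paley--Stein functions for Hodge--de Rham
and Schr\"odinger operators, arXiv:1912.08471.

\bibitem{CD} T. Coulhon and X.~T. Duong, Riesz transforms for $1\le p\le2$,
\emph{Trans. Amer. Math. Soc.} 351 (1999), 1151--1169.

\bibitem{Ek} I. Ekeland, On the variational principle,
\emph{J. Math. Anal. Appl.} 47 (1974), 324--353.

\bibitem{He} D. He, Riesz transform on complete Riemannian manifolds via
harmonic annihilation, arXiv:2612.03371.

\bibitem{LS} V.~A. Liskevich and Yu.~A. Semenov, Some problems on Markov
semigroups, in \emph{Schr\"odinger operators, Markov semigroups, wavelet
analysis, operator algebras}, Akademie Verlag, 1996, 163--217.

\bibitem{Ma} J. Magniez, Riesz transforms of the Hodge--de Rham Laplacian on
Riemannian manifolds, arXiv:1410.0034.

\bibitem{Ou} E.~M. Ouhabaz, Weak type $(1,1)$ estimates for Riesz transforms
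of elliptic operators and magnetic Schr\"odinger operators, arXiv:2610.19469.

\bibitem{OSS} Y. Ouyang, D. Spector and C.~B. Stockdale, A dimension-free
weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$,
arXiv:2608.18068.

\bibitem{Sa} G. Savar\'e, Regularity results for elliptic equations in
Lipschitz domains, \emph{J. Funct. Anal.} 152 (1998), 176--201.

\bibitem{Si} A. Sikora, Riesz transform, Gaussian bounds and the method of
wave equation, \emph{Math. Z.} 247 (2004), 643--662.

\end{thebibliography}

\end{document}
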